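\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\TT}{\mathcal{T}(\Omega)}
\newcommand{\EC}{\mathcal{E}_{\chi}(\Omega)}
\newcommand{\EO}{\mathcal{E}^1(\Omega)}
\newcommand{\DMA}{\mathrm{DMA}(\Omega)}
\newcommand{\WW}{\mathcal{W}^+}

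\begin{document}

\title[Bounded and high energy potentials]{The Monge-Amp\`ere measures of bounded and high energy plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega \Subset \C^n$ be a hyperconvex domain. We prove a reciprocity formula which expresses the
solution of $(dd^c\p)^n=\mu$ through Hellinger integrals of $\mu$ against pairs of test functions.
It yields unconditional integral characterizations of the Monge-Amp\`ere measures of bounded
plurisubharmonic functions, with the exact uniform bound, and of functions in the high energy classes of
Guedj and Zeriahi, for every weight. For $n \geq 2$ we show that no family of inequalities linear in $\mu$
characterizes the measures with bounded potentials. We also prove that the conjecture of Guedj and Zeriahi
holds for a weight if and only if this weight is doubling.
\end{abstract}

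\maketitle

\section*{Introduction}

In one complex variable, the symmetry of the Green function shows that a measure $\mu$ has a bounded potential
exactly when $\int (-u) d\mu \leq M \int dd^c u$ for some $M$ and all Green potentials $u$.
Bedford \cite{Bed93} asked for a description of the range of the complex Monge-Amp\`ere operator
$MA(u)=(dd^c u)^n$ on (locally) bounded plurisubharmonic functions; see also \cite[Question 13]{DGZ16}.

Ko{\l}odziej proved that a bounded solution exists when there is a bounded subsolution \cite{Kol95},
and gave sufficient conditions in terms of capacity \cite{Kol98}. A version of the subsolution
criterion using peak functions, and an explicit criterion for radial measures, are given in \cite{HDLH26}.
Integral characterizations are known for the classes $\mathcal E^p$ \cite{Ceg98}, and for
weights of at most polynomial growth \cite{Ben15,DV22,DDL23}. Guedj and Zeriahi \cite{GZ25} recently
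proposed to reach bounded functions through weights of arbitrary growth, and obtained
characterizations that depend on a conjecture.
In this article we settle their conjecture and give characterizations that hold unconditionally.

\smallskip

Let $\Omega \Subset \C^n$ be a hyperconvex domain, for instance a strongly pseudoconvex one as in \cite{GZ25}.
The cone $\TT$ of {\it test functions} consists of the bounded plurisubharmonic (psh) functions
that tend to $0$ at $\partial \Omega$ and have finite Monge-Amp\`ere mass.
A weight $\chi \in \WW$ is a function $\chi(t)=-h(-t)$, where $h:\R^+ \to \R^+$ is convex, $h(0)=0$, $h'(0)=1$
and $h(t)/t \to +\infty$ at infinity. We write $L_{\chi}(\mu)=L_h(\mu)$ for the associated Orlicz space and
$E_{\chi}(\f)=\|\f\|_{L_{\chi}(MA(\f))}$. The high energy class $\EC$ consists of the psh functions that are
decreasing limits of test functions with bounded energies $E_{\chi}$.

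It is shown in \cite[Theorem B]{GZ25} that the inequality
\begin{equation} \tag{$I(a,\chi)$}
\|\f\|_{L_{\chi}(\mu)} \leq a E_{\chi}(\f)+C_a \quad \text{ for all } \f \in \EC
\end{equation}
is sufficient for $\mu \in MA(\EC)$ when $a<1$, and necessary when $a>1$. The gap closes if
$$
\kappa(\mu,\chi)=\sup_{\f \in \EC \setminus \{0\}} \frac{\|\f\|_{L_{\chi}(\mu/2)}}{\|\f\|_{L_{\chi}(\mu)}}<1
\quad \text{ whenever } \EC \subset L_{\chi}(\mu),
$$
which is \cite[Conjecture 4.8]{GZ25}. Assuming it, \cite[Theorem C]{GZ25} describes the measures with
bounded potentials as those which satisfy, for every weight $\chi$, some $I(a,\chi)$ with $a<1$.

\smallskip

We test $\mu^{1/n}$ instead of $\mu$. A {\it test pair} is a pair $u,v \in \TT$ such that $MA(u) \geq MA(v)$.
This forces $u \leq v$, and we consider the Hellinger integral
$$
H_{\mu}(u,v):=n \int_{\Omega} (v-u) \, \mu^{1/n} MA(v)^{1-1/n}.
$$
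A positive Radon measure is {\it non-pluripolar} if it vanishes on pluripolar sets.
Cegrell's approximation scheme attaches to such a measure a function $\p_{\mu}$, psh or identically $-\infty$,
which is the largest negative solution of $MA(\p)=\mu$ whenever there is one
(see Section \ref{sec:potential}). Our first result computes this function.

\begin{theoremA}
Let $\mu$ be a non-pluripolar measure. For every $\nu \in MA(\TT)$,
$$
\int_{\Omega} (-\p_{\mu}) \, d\nu=\sup \left\{ H_{\mu}(u,v) \, ; \; u,v \in \TT, \; MA(u)-MA(v)=\nu \right\}.
$$
\end{theoremA}

This is Theorem \ref{thm:reciprocity}. Taking for $\nu$ the normalized Lebesgue measure of a small ball, one recovers
$\p_{\mu}$ at every point. For $n=1$ the formula is Green's reciprocity law.
The idea of writing $\det^{1/n}$ as an infimum of linear operators is due in this context to Gaveau \cite{Gav77},
and a dual formula for continuous densities has been obtained by Wikstr\"om \cite{Wik26}.
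We reach singular measures by combining Dinew's mixed inequality \cite{Din09} with the
monotonicity of mixed energies that is used in the variational method \cite{BBGZ13}.

\smallskip

We deduce the range of $MA$ on every high energy class. Here $h^*$ denotes the Legendre transform of $h$.

\begin{theoremB}
For $\chi \in \WW$ and a positive Radon measure $\mu$, the following are equivalent:
\begin{enumerate}
\item $\mu=MA(\p)$ for a (necessarily unique) function $\p \in \EC$;
\item $\mu$ is non-pluripolar and there is $C>0$ such that
$$
H_{\mu}(u,v) \leq C \, \|g\|_{L_{h^*}(MA(v))}
$$
whenever $u,v \in \TT$, $E_{\chi}(v) \leq 1$ and $MA(u)=(1+g)MA(v)$ with $g \geq 0$ bounded.
\end{enumerate}
\end{theoremB}

The constant $C$ is not required to be small, and its best value measures the size of $\p$ up to a factor $6$
(Theorem \ref{thm:range}). For bounded functions the constant is exact.

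\begin{theoremC}
For $M \geq 0$ and a positive Radon measure $\mu$, the following are equivalent:
\begin{enumerate}
\item $\mu=MA(\p)$ for a psh function $\p$ such that $-M \leq \p \leq 0$;
\item $\mu$ is non-pluripolar and every test pair satisfies
$$
H_{\mu}(u,v) \leq M \left( \int_{\Omega} MA(u)-\int_{\Omega} MA(v) \right).
$$
\end{enumerate}
\end{theoremC}

This answers Bedford's question for bounded functions. It is part of Theorem \ref{thm:bedford},
which also treats zero boundary values and locally bounded negative functions.

\smallskip

The power $\mu^{1/n}$ cannot be avoided. Say that a map $P$ from positive Radon measures to $[0,+\infty]$ is a
{\it functional of degree} $\theta \in (0,1]$ if it is non-decreasing, countably subadditive, and
$P(c\mu)=c^{\theta}P(\mu)$ for $c>0$. The best constants in Theorems B and C have degree $1/n$.
The best constant in any family of inequalities $\int F_i \, d\mu \leq C B_i$ with $F_i \geq 0$ has degree $1$;
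this includes Cegrell's inequalities and domination by a function of the capacity.
We say that $\chi$ is {\it doubling} if $\sup_{t>0} h(2t)/h(t)<+\infty$.

\begin{theoremD}
Assume $n \geq 2$.
\begin{enumerate}
\item There is a finite non-pluripolar measure $\mu_0$ with no locally bounded potential, such that
$P(\mu_0)<+\infty$ for every functional $P$ of degree $\theta>1/n$ which is finite on $MA(\TT)$.
\item If $\chi \in \WW$ is not doubling, there is a finite non-pluripolar measure $\mu_{\chi} \notin MA(\EC)$ such that
$P(\mu_{\chi})<+\infty$ for every functional $P$ of degree $\theta>1/n$ which is finite on $MA(\EC)$.
\end{enumerate}
\end{theoremD}

The two items are Propositions \ref{pro:sharp1} and \ref{pro:sharp2}.
We finally determine the weights for which the conjecture of \cite{GZ25} holds.

\begin{theoremE}
For $\chi \in \WW$ the following are equivalent:
\begin{enumerate}
\item $\chi$ is doubling;
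\item $\kappa(\mu,\chi)<1$ for every positive Radon measure $\mu \neq 0$ such that $\EC \subset L_{\chi}(\mu)$;
\item every $\mu \in MA(\EC)$ satisfies $I(a,\chi)$ for some $a<1$.
\end{enumerate}
When $n \geq 2$ they are also equivalent to:
\begin{enumerate}
\item[(4)] every positive Radon measure $\mu$ such that $\EC \subset L_{\chi}(\mu)$ belongs to $MA(\EC)$.
\end{enumerate}
\end{theoremE}

This is proved in Section \ref{sec:conj}. In particular the conjecture fails for $h(t)=e^t-1$.
The description of bounded potentials that it would have implied fails too: only $\mu=0$ satisfies, for every weight,
an inequality $I(a,\chi)$ with $a<1$ (Proposition \ref{pro:zero}).

\section{Preliminaries}

Throughout, $\Omega \Subset \C^n$ is a hyperconvex domain and $dd^c=\frac{i}{\pi}\partial\overline{\partial}$.
Measures are positive Radon measures on $\Omega$, and ``negative'' means $\leq 0$.

\subsection{Orlicz spaces and Hellinger integrals}

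\subsubsection{Weights}

Fix $\chi \in \WW$ and set $h(t)=-\chi(-t)$ and $h^*(s)=\sup_{t \geq 0}(st-h(t))$.
For $k=h$ or $k=h^*$, the Luxemburg norm is
$$
\|f\|_{L_k(\mu)}=\inf \left\{ \la>0 \, ; \; \int_{\Omega} k(|f|/\la) \, d\mu \leq 1 \right\}.
$$
The quotient $h(t)/t$ is non-decreasing and at least $1$. Hence $s h(t)/t-h(s)$ is at most $h(t)$ for $s \leq t$
and is negative for $s \geq t$, so that
\begin{equation} \label{eq:legendre}
h^*(h(t)/t) \leq h(t) \quad \text{ for all } t>0.
\end{equation}
Since $h(2t) \leq t h(2) \leq h(2)h(t)$ for $t \leq 1$, a weight which is not doubling satisfies
\begin{equation} \label{eq:nondoubling}
\sup_{x \geq 1} h(bx)/h(x)=+\infty \quad \text{ for every } b>1.
\end{equation}
Indeed a bound for one value of $b$ gives a bound for $b=2$ by iteration.

\subsubsection{Geometric means of measures}

Given two measures $\mu,\sigma$, write $\mu=f\tau$ and $\sigma=g\tau$ for some measure $\tau$, and set
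$$
\mu^{1/n}\sigma^{1-1/n}:=f^{1/n}g^{1-1/n}\tau .
$$
This does not depend on $\tau$; when $n=1$ it is understood to be $\mu$.
As a function of $\mu$, this measure is non-decreasing, homogeneous of degree $1/n$, countably subadditive,
and continuous along increasing sequences. The same therefore holds for $H_{\mu}(u,v)$. Note also that
\begin{equation} \label{eq:scaling}
H_{\mu}(tu,tv)=t^n H_{\mu}(u,v) \quad \text{ for } t>0.
\end{equation}

\subsection{The Monge-Amp\`ere operator}

\subsubsection{Bounded functions}

We use the following results.

\begin{theorem}[{\cite[Section 4]{BT82}}] \label{thm:comparison}
Let $u,v$ be bounded psh functions in a bounded open set $D$, with $\liminf (u-v) \geq 0$ at $\partial D$. Then
$\int_{\{u<v\}} MA(v) \leq \int_{\{u<v\}} MA(u)$. If moreover $MA(u) \leq MA(v)$, then $u \geq v$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Din09}}] \label{thm:dinew}
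Let $\tau$ be a non-pluripolar measure and let $u_1,\dots,u_n$ be bounded psh functions such that
$MA(u_i) \geq f_i \tau$, with $0 \leq f_i \in L^1(\tau)$. Then
$dd^c u_1 \wedge \dots \wedge dd^c u_n \geq (f_1 \cdots f_n)^{1/n} \tau$.
\end{theorem}

Mixed products of bounded psh functions are non-pluripolar \cite{BT82}. They are local in the plurifine
topology \cite{BT87}: if $R$ is a product of $n-1$ such factors, then
$dd^c \max(u,v) \wedge R=dd^c u \wedge R$ on $\{u>v\}$.

\subsubsection{Cegrell classes}

We refer to \cite{Ceg98,Ceg04} for the facts in this paragraph. The set $\TT$ is a convex cone, and it contains
every negative psh function lying above one of its elements. For $u_0,\dots,u_n \in \TT$, the measure
$dd^c u_1 \wedge \dots \wedge dd^c u_n$ is finite, and $\int_{\Omega} u_0 \, dd^c u_1 \wedge \dots \wedge dd^c u_n$
is symmetric in $u_0,\dots,u_n$.

We denote by $\DMA$ Cegrell's class $\mathcal E(\Omega)$ of negative psh functions, on which $MA$ is defined and
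weakly continuous along decreasing sequences. It contains the negative psh functions that are locally bounded,
and those that lie above one of its elements. It also contains the class $\EO$ of psh decreasing limits of test
functions $u_j$ with $\sup_j \int (-u_j) MA(u_j)<+\infty$. The operator $MA$ is injective on $\EO$, and for
$\p \in \EO$ the measure $MA(\p)$ is non-pluripolar and integrates $\p$.

We call {\it test measures} the elements of $MA(\TT)$.

\begin{theorem}[{\cite{Kol95}, \cite[Section 5]{Ceg04}}] \label{thm:cegrell}
\text{ }
\begin{enumerate}
\item A measure which is dominated by a test measure is a test measure.
\item If $u \in \TT$, $\p \in \DMA$ and $MA(u) \leq MA(\p)$, then $u \geq \p$.
\item Every non-pluripolar measure can be written $f MA(\f_0)$, with $\f_0 \in \TT$ and $0 \leq f \in L^1_{loc}(MA(\f_0))$.
\end{enumerate}
\end{theorem}

Since $MA(u)+MA(v) \leq MA(u+v)$, finite sums of test measures are test measures.
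The normalized Lebesgue measure $\nu_{x,r}$ of a ball $B(x,r) \Subset \Omega$ is also a test measure. Indeed it is dominated by a multiple
of $MA(\max(|z|^2-A,B\rho))$, where $\rho \in \TT \setminus \{0\}$, $A>\sup_{\Omega}|z|^2$ and $B$ is large.

\subsubsection{The potential of a measure} \label{sec:potential}

Let $\mu=fMA(\f_0)$ be a non-pluripolar measure. Following Cegrell we set
$$
\mu_j=\min(f,j) MA(\f_0)=MA(\p_j), \qquad \p_j \in \TT.
$$
The measures $\mu_j$ increase to $\mu$, so the functions $\p_j$ decrease.

\begin{defi}
We call $\p_j$ the {\it approximants} of $\mu$, and $\p_{\mu}:=\lim_j \p_j$ its {\it potential}.
\end{defi}

The potential is psh or identically $-\infty$. Theorem \ref{thm:reciprocity} will show that it does not depend on the
choice of $f$ and $\f_0$.

\begin{lemma} \label{lem:potential}
Let $\mu$ be a non-pluripolar measure.
\begin{enumerate}
\item If $\p_{\mu} \in \DMA$, then $MA(\p_{\mu})=\mu$.
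\item If $\mu=MA(\p)$ with $\p \in \DMA$, then $\p \leq \p_{\mu}$, with equality if $\p \in \EO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from the continuity of $MA$ along decreasing sequences.
In the second, $\p \leq \p_j$ by Theorem \ref{thm:cegrell}(2). If $\p \in \EO$, then
$\int (-\p_j) d\mu_j \leq \int (-\p) d\mu<+\infty$. Thus $\p_{\mu} \in \EO$, and $\p_{\mu}=\p$ by (1) and injectivity.
\end{proof}

\subsection{High energy classes}

Fix $\chi \in \WW$. For $\f \in \EO$ we set
$$
e(\f)=\int_{\Omega} h(-\f) MA(\f)
\quad \text{ and } \quad
[\f]_{\chi}=\inf \{ \la>0 \, ; \; e(\f/\la) \leq 1 \}.
$$
Unlike $E_{\chi}$, the gauge $[\cdot]_{\chi}$ is homogeneous of degree $1$. By monotone convergence, the three conditions
$e(\f) \leq 1$, $E_{\chi}(\f) \leq 1$ and $[\f]_{\chi} \leq 1$ are equivalent. Both $E_{\chi}(\f)$ and $[\f]_{\chi}$ are finite
exactly when $\int h(-\f/\la) MA(\f)$ is finite for some $\la$. If $\f \in \TT \setminus \{0\}$, then
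$\la \mapsto e(\f/\la)$ decreases continuously from $+\infty$ to $0$, so $e(\f/[\f]_{\chi})=1$.

The first item below is \cite[Theorem A(1)]{GZ25}.

\begin{lemma} \label{lem:class}
\text{ }
\begin{enumerate}
\item $\EC=\{ \f \in \EO \, ; \; [\f]_{\chi}<+\infty \}$.
\item Let $\p_j \in \TT$ be such that $MA(\p_j)$ increases with $j$ and $[\p_j]_{\chi} \leq A$.
Then $\p_j$ decreases to a function $\p \in \EC$ with $[\p]_{\chi} \leq A$, and $MA(\p_j)$ increases to $MA(\p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\f_j \in \TT$ decrease to a psh function $\f$, with $E_{\chi}(\f_j)<\la$. Then $\f \in \EO$ because $h(t) \geq t$.
For fixed $i$ the function $h(-\f_i/\la)$ is lower semi-continuous, hence
$$
\int_{\Omega} h(-\f_i/\la) MA(\f) \leq \liminf_j \int_{\Omega} h(-\f_i/\la) MA(\f_j) \leq 1.
$$
Letting $i \to +\infty$ gives $E_{\chi}(\f) \leq \la$. Conversely let $\f \in \EO$. The approximants $\f_j$ of $MA(\f)$
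decrease to $\f$ and satisfy $MA(\f_j) \leq MA(\f)$, so $E_{\chi}(\f_j) \leq E_{\chi}(\f)$.

(2) We may assume $\p_1 \neq 0$. The sequence decreases by the comparison principle; let $\p$ be its limit.
For $i \leq j$ we have $\int h(-\p_j/A) MA(\p_i) \leq A^n$, hence $\int h(-\p/A) MA(\p_i) \leq A^n$.
Thus $\p \not\equiv -\infty$, and $\p \in \EO$ because $h(t) \geq t$. It follows that $MA(\p_i)$ increases to $MA(\p)$,
and letting $i \to +\infty$ yields $e(\p/A) \leq 1$.
\end{proof}

The next estimate and its proof come from \cite[Proposition 4.6]{GZ25}.

\begin{lemma} \label{lem:mixed}
For $\f,v \in \EO$, $a>1$ and $c,\la>0$,
$$
\int_{\Omega} h \Big( \frac{-\f}{a\la} \Big) MA(v) \leq \frac{1}{c^{n}} \int_{\Omega} h \Big( \frac{-\f}{\la} \Big) MA(\f)
+\int_{\Omega} h \Big( \frac{-cv}{(a-1)\la} \Big) MA(v).
$$
In particular
\begin{equation} \label{eq:mixed}
\int_{\Omega} h(-\f/2) MA(v) \leq e(\f)+e(v),
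\end{equation}
and every measure in $MA(\EC)$ satisfies $I(a,\chi)$ for all $a>1$.
\end{lemma}

\begin{proof}
Assume first that $\f,v \in \TT$. For $s>0$,
$$
\{\f<-a\la s\} \subset \{\f<cv-\la s\} \cup \{cv<-(a-1)\la s\}.
$$
By Theorem \ref{thm:comparison}, the mass of $MA(v)$ on the first set of this union is at most
$c^{-n} MA(\f)(\{\f<-\la s\})$. We conclude by integrating against $h'(s)ds$.
In general we apply this to the approximants $\f_j,v_j$ of $MA(\f),MA(v)$. The right-hand side can only increase when $\f_j,v_j$
are replaced by $\f,v$, and we pass to the limit on the left by monotone convergence.

Taking $a=2$ and $c=\la=1$ gives \eqref{eq:mixed}. If $v \in \EC$, take $c^n=2$ and choose $\la_0$ such that
the last integral is at most $1/2$ for $\la \geq \la_0$. Then $\|\f\|_{L_{\chi}(MA(v))} \leq a \max(E_{\chi}(\f),\la_0)$.
\end{proof}

\section{A reciprocity formula}

\subsection{Two inequalities for test pairs}

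Let $(u,v)$ be a test pair. We set $\nu_{u,v}=MA(u)-MA(v)$, which is a test measure by Theorem \ref{thm:cegrell}(1).
Since
$$
\nu_{u,v}=dd^c(u-v) \wedge \sum_{k=0}^{n-1} R_k, \qquad R_k:=(dd^c u)^k \wedge (dd^c v)^{n-1-k},
$$
integration by parts gives, for every $\p \in \TT$,
\begin{equation} \label{eq:parts}
\int_{\Omega} (-\p) \, d\nu_{u,v}=\sum_{k=0}^{n-1} \int_{\Omega} (v-u) \, dd^c \p \wedge R_k .
\end{equation}

\begin{lemma} \label{lem:upper}
If $\mu$ is non-pluripolar, then $H_{\mu}(u,v) \leq \int_{\Omega} (-\p_{\mu}) \, d\nu_{u,v}$.
\end{lemma}

\begin{proof}
Let $\p_j$ be the approximants of $\mu$. Set $\tau=\mu_j+MA(v)$ and write $\mu_j=f\tau$, $MA(v)=g\tau$.
As $MA(u) \geq g\tau$, Theorem \ref{thm:dinew} gives, for each $k$,
$$
dd^c \p_j \wedge R_k \geq f^{1/n} g^{1-1/n} \tau=\mu_j^{1/n} MA(v)^{1-1/n}.
$$
Since $v-u \geq 0$, we deduce from \eqref{eq:parts} that $H_{\mu_j}(u,v) \leq \int (-\p_j) \, d\nu_{u,v}$.
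We conclude by monotone convergence on both sides.
\end{proof}

\begin{lemma} \label{lem:lower}
One has $\int_{\Omega} (-v) \, d\nu_{u,v} \leq n \int_{\Omega} (v-u) MA(u)$.
\end{lemma}

\begin{proof}
Set $w=v-u$ and $I_k=\int w \, (dd^c u)^k \wedge (dd^c v)^{n-k}$. By \eqref{eq:parts} the left-hand side is
$I_0+\dots+I_{n-1}$, while the right-hand side is $nI_n$. It suffices to check that $I_k \leq I_{k+1}$.

Fix $t>0$. The function $u_t=\max(u,v-t)$ equals $u$ near $\partial \Omega$, so the measures $dd^c u_t \wedge R_k$ and
$dd^c u \wedge R_k$ have the same finite mass, by Stokes' theorem. The first of them coincides with $dd^c v \wedge R_k$ on $\{w>t\}$
and with $dd^c u \wedge R_k$ on $\{w<t\}$. Hence
$$
\int_{\{w>t\}} dd^c v \wedge R_k \leq \int_{\{w \geq t\}} dd^c u \wedge R_k .
$$
Integrating over $t \in (0,+\infty)$ gives $I_k \leq I_{k+1}$.
\end{proof}

\subsection{Representation of the potential}

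The two inequalities match when $u$ is close to $v$.

\begin{lemma} \label{lem:linearization}
Let $v \in \TT$, let $\nu$ be a test measure, and for $\e>0$ let $u_{\e} \in \TT$ solve $MA(u_{\e})=MA(v)+\e\nu$.
If $\mu \geq \la^n MA(v)$ with $\la>0$, then
$$
\liminf_{\e \to 0} \frac{H_{\mu}(u_{\e},v)}{\e} \geq \la \int_{\Omega} (-v) \, d\nu .
$$
\end{lemma}

\begin{proof}
Write $\nu=MA(\f)$ with $\f \in \TT$. Since $MA(u_{\e}) \leq MA(v+\e^{1/n}\f)$, the comparison principle yields
$0 \leq v-u_{\e} \leq \e^{1/n}\|\f\|_{\infty}$. By Lemma \ref{lem:lower},
\begin{align*}
\e \int_{\Omega} (-v) \, d\nu
& \leq n \int_{\Omega} (v-u_{\e}) MA(v)+n\e \int_{\Omega} (v-u_{\e}) \, d\nu \\
& \leq \la^{-1} H_{\mu}(u_{\e},v)+n \e^{1+1/n} \|\f\|_{\infty} \, \nu(\Omega),
\end{align*}
where we used that $\mu^{1/n} MA(v)^{1-1/n} \geq \la MA(v)$. We divide by $\e$ and let $\e \to 0$.
\end{proof}

\begin{defi}
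For a measure $\mu$ and a test measure $\nu$ we set
$$
G_{\mu}(\nu)=\sup \{ H_{\mu}(u,v) \, ; \; (u,v) \text{ is a test pair and } \nu_{u,v}=\nu \}.
$$
\end{defi}

\begin{theorem} \label{thm:reciprocity}
Let $\mu$ be a non-pluripolar measure. For every test measure $\nu$,
$$
\int_{\Omega} (-\p_{\mu}) \, d\nu=G_{\mu}(\nu) \quad \text{ in } [0,+\infty].
$$
In particular $\p_{\mu}(x)=-\lim_{r \to 0} G_{\mu}(\nu_{x,r})$ for every $x \in \Omega$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:upper} shows that $G_{\mu}(\nu) \leq \int (-\p_{\mu}) d\nu$.
Let $v=\p_j$ be an approximant of $\mu$, and let $u_{\e}$ be as in Lemma \ref{lem:linearization}.
The Monge-Amp\`ere measures of $\e^{-1/n}u_{\e}$ and $\e^{-1/n}v$ differ by $\nu$, so \eqref{eq:scaling} gives
$G_{\mu}(\nu) \geq \e^{-1} H_{\mu}(u_{\e},v)$. Lemma \ref{lem:linearization}, with $\la=1$, then yields
$G_{\mu}(\nu) \geq \int (-\p_j) d\nu$, and we let $j \to +\infty$.
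The last assertion holds because a psh function is at each point the limit of its means over small balls.
\end{proof}

\section{Range of the Monge-Amp\`ere operator}

\subsection{Weights of arbitrary growth}

Fix $\chi \in \WW$.

\begin{defi}
We let $N_{\chi}(\mu) \in [0,+\infty]$ be the infimum of the constants $C>0$ such that
$H_{\mu}(u,v) \leq C \|g\|_{L_{h^*}(MA(v))}$
for all $u,v \in \TT$ and all bounded Borel functions $g \geq 0$ satisfying $E_{\chi}(v) \leq 1$ and $MA(u)=(1+g)MA(v)$.
\end{defi}

Like each $\mu \mapsto H_{\mu}(u,v)$, the map $N_{\chi}$ is a functional of degree $1/n$.

\begin{theorem} \label{thm:range}
A measure $\mu$ equals $MA(\p)$ for some $\p \in \EC$ if and only if it is non-pluripolar and $N_{\chi}(\mu)<+\infty$.
In this case $\p=\p_{\mu}$ and
$$
[\p]_{\chi} \leq N_{\chi}(\mu) \leq 6 \, [\p]_{\chi}.
$$
\end{theorem}

\begin{proof}
Assume that $\mu=MA(\p)$ with $\p \in \EC \subset \EO$. Then $\mu$ is non-pluripolar and $\p=\p_{\mu}$ by Lemma \ref{lem:potential}.
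Let $u,v,g$ be as in the definition, and fix $\la>[\p]_{\chi}$ and $b>\|g\|_{L_{h^*}(MA(v))}$.
Lemma \ref{lem:upper}, Young's inequality and \eqref{eq:mixed} give
\begin{align*}
H_{\mu}(u,v) \leq \int_{\Omega} (-\p) g \, MA(v)
& \leq 2\la b \int_{\Omega} \left[ h \Big( \frac{-\p}{2\la} \Big)+h^* \Big( \frac{g}{b} \Big) \right] MA(v) \\
& \leq 2\la b \, [ e(\p/\la)+e(v)+1 ] \leq 6 \la b.
\end{align*}
Thus $N_{\chi}(\mu) \leq 6[\p]_{\chi}$.

\smallskip

Assume conversely that $\mu \neq 0$ is non-pluripolar and $N_{\chi}(\mu)<+\infty$. Let $\p_j$ be an approximant of $\mu$;
note that $\p_j<0$ in $\Omega$. We set
$$
\la=[\p_j]_{\chi}, \qquad v=\p_j/\la, \qquad g=\frac{h(-v)}{-v}, \qquad \nu=g \, MA(v).
$$
Then $e(v)=1$ and $\mu \geq \la^n MA(v)$. The function $g$ is bounded, so $\nu$ is a test measure, and
$\|g\|_{L_{h^*}(MA(v))} \leq 1$ by \eqref{eq:legendre}. The function $u_{\e}$ of Lemma \ref{lem:linearization} solves
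$MA(u_{\e})=(1+\e g)MA(v)$, hence $H_{\mu}(u_{\e},v) \leq \e N_{\chi}(\mu)$. That lemma now gives
$$
N_{\chi}(\mu) \geq \la \int_{\Omega} (-v) \, d\nu=\la \, e(v)=[\p_j]_{\chi}.
$$
By Lemma \ref{lem:class}(2) we obtain $\p_{\mu} \in \EC$, $MA(\p_{\mu})=\mu$ and $[\p_{\mu}]_{\chi} \leq N_{\chi}(\mu)$.
\end{proof}

The proof shows that it is enough to test the densities $g=\e h(-v)/(-v)$. The following consequence will be used in Section \ref{sec:doubling}.

\begin{corollary} \label{cor:sums}
Let $\f_k \in \TT$ and $\delta_k>0$ satisfy $\sum_k \delta_k [\f_k]_{\chi}<+\infty$. Then
$\sum_k \delta_k^n MA(\f_k)=MA(\p)$ for some $\p \in \EC$, and $\p \leq \delta_k \f_k$ for all $k$.
\end{corollary}

\begin{proof}
The $j$-th partial sum equals $MA(\p_j)$ for some $\p_j \in \TT$. Since $N_{\chi}$ has degree $1/n$, Theorem \ref{thm:range} gives
$$
[\p_j]_{\chi} \leq \sum_{k \leq j} \delta_k N_{\chi}(MA(\f_k)) \leq 6 \sum_k \delta_k [\f_k]_{\chi}.
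$$
We conclude by Lemma \ref{lem:class}(2) and Theorem \ref{thm:cegrell}(2).
\end{proof}

\subsection{Bedford's problem}

\begin{defi}
For a non-empty open set $U \subset \Omega$, we let $N(\mu,U)$ be the supremum of $H_{\mu}(u,v)$ over the test pairs such that
$\nu_{u,v}$ is a probability measure carried by $U$. We write $N(\mu)=N(\mu,\Omega)$.
\end{defi}

By \eqref{eq:scaling}, the inequality in Theorem C holds for all test pairs if and only if $N(\mu) \leq M$.
Theorem C is thus the first item of the following result.

\begin{theorem} \label{thm:bedford}
Let $\mu$ be a positive Radon measure.
\begin{enumerate}
\item $\mu=MA(\p)$ for a bounded psh function $\p$ if and only if $\mu$ is non-pluripolar and $N(\mu)<+\infty$.
In this case $N(\mu)$ is the minimum of $\sup \p-\inf \p$ over all such $\p$.
\item There is a bounded solution tending to $0$ at $\partial \Omega$ if and only if, in addition,
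$\inf_K N(\mu,\Omega \setminus K)=0$, where $K$ runs over the compact subsets of $\Omega$.
\item $\mu=MA(\p)$ for a negative locally bounded psh function $\p$ if and only if $\mu$ is non-pluripolar and
$N(\mu,U)<+\infty$ for all $U \Subset \Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Monge-Amp\`ere measures of locally bounded functions are non-pluripolar, so we may assume that $\mu$ is.
We claim that
\begin{equation} \label{eq:sup}
N(\mu,U)=\sup_U (-\p_{\mu}).
\end{equation}
Indeed, by Theorem \ref{thm:reciprocity}, $N(\mu,U)$ is the supremum of $\int (-\p_{\mu}) d\nu$ over the test measures $\nu$ of mass $1$
carried by $U$. This gives one inequality, and the measures $\nu_{x,r}$ with $x \in U$ and $r \to 0$ give the other.

If $N(\mu)<+\infty$, then $-N(\mu) \leq \p_{\mu} \leq 0$, and $MA(\p_{\mu})=\mu$ by Lemma \ref{lem:potential}.
If $\p$ is any bounded solution, the same lemma gives $\p_{\mu} \geq \p-\sup \p$, hence $N(\mu) \leq \sup \p-\inf \p$.
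This proves (1).

A solution $\p$ as in (2) or (3) satisfies $\p \leq \p_{\mu} \leq 0$. By Lemma \ref{lem:potential}, such a solution therefore exists if and only if
$\p_{\mu}$ is bounded and tends to $0$ at $\partial \Omega$, respectively is locally bounded. We conclude by \eqref{eq:sup}.
\end{proof}

\begin{remark}
By the proof, it is enough to test the pairs for which $\nu_{u,v}$ is the normalized Lebesgue measure of a ball.
For the class $\EO \cap L^{\infty}(\Omega)$ considered in \cite{GZ25}, one adds to (1) Cegrell's condition $\EO \subset L^1(\mu)$.
Applying (1) in balls characterizes the measures that are locally Monge-Amp\`ere measures of bounded functions.
We do not address the existence of global solutions that are unbounded from above.
\end{remark}

The criterion can also be read as a Lipschitz stability estimate, in which the constant $N(\mu)$ is optimal.

\begin{corollary}
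For arbitrary $u,v \in \TT$ and $\sigma=\min(MA(u),MA(v))$,
$$
n \int_{\Omega} |u-v| \, \mu^{1/n}\sigma^{1-1/n} \leq N(\mu) \int_{\Omega} |MA(u)-MA(v)|.
$$
\end{corollary}

\begin{proof}
Write $\sigma=MA(w)$ with $w \in \TT$. Then $(u,w)$ and $(v,w)$ are test pairs, $|u-v| \leq (w-u)+(w-v)$,
and $\nu_{u,w}+\nu_{v,w}=|MA(u)-MA(v)|$.
\end{proof}

\section{Linear criteria and doubling weights} \label{sec:doubling}

In this section $\gamma$ denotes the pluricomplex Green function of $\Omega$ with pole at a point $x_0$.
By \cite{Dem87} it is psh, continuous from $\overline{\Omega}$ to $[-\infty,0]$, vanishes on $\partial \Omega$, and satisfies
$\gamma(z)=\log|z-x_0|+O(1)$ and $MA(\gamma)=\delta_{x_0}$. For $t>0$ we set
$$
\gamma_t=\max(\gamma,-t) \in \TT \quad \text{ and } \quad \sigma_t=MA(\gamma_t).
$$
Then $\sigma_t$ is a probability measure carried by $\{\gamma=-t\}$.

\subsection{Optimality of the exponent $1/n$}

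When masses are placed on well separated level sets of $\gamma$, the depths of their potentials add up.

\begin{lemma} \label{lem:stack}
Fix $\tau>0$ and integers $0 \leq p<q$, and set $t_k=2^k\tau$. Let $\p$ be a bounded negative psh function in $\{\gamma<-t_p\}$
such that $MA(\p) \geq (b_k/t_k)^n \sigma_{t_k}$ for $p<k \leq q$, where $b_k>0$. Then
$$
\p \leq -\frac{1}{2} \sum_{k=p+1}^q b_k \quad \text{ on } \{\gamma \leq -t_q\}.
$$
\end{lemma}

\begin{proof}
Set $s_p=0$ and $s_k=s_{k-1}+b_k/2$. Assume that $\p \leq -s_{k-1}$ in $D=\{\gamma<-t_{k-1}\}$, as is the case for $k=p+1$.
The bounded psh function
$$
w=\frac{b_k}{t_k} (\gamma_{t_k}+t_{k-1})-s_{k-1}
$$
tends to $-s_{k-1}$ at $\partial D$ and satisfies $MA(w) \leq MA(\p)$. By Theorem \ref{thm:comparison}, $\p \leq w$ in $D$.
As $w=-s_k$ on $\{\gamma \leq -t_k\}$, the result follows by induction.
\end{proof}

\begin{proposition} \label{pro:sharp1}
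Assume $n \geq 2$. Set $\f_k=2^{-k}\gamma_{2^k}$ and $\mu_0=\sum_{k \geq 1} k^{-n} MA(\f_k)$.
No locally bounded psh function $\p$ satisfies $MA(\p) \geq \mu_0$. However $P(\mu_0)<+\infty$ for every functional $P$ of degree
$\theta>1/n$ which is finite on test measures.
\end{proposition}

\begin{proof}
The measure $\mu_0$ is finite and non-pluripolar. Suppose that $\p$ is locally bounded and $MA(\p) \geq \mu_0$.
Subtracting a constant, we may assume that $\p \leq 0$ in $\{\gamma<-1\} \Subset \Omega$. Lemma \ref{lem:stack}, with $\tau=1$, $p=0$ and $b_k=1/k$,
gives $\p(x_0) \leq -\frac12 \sum_{k \leq q} 1/k$ for all $q$, a contradiction.

We claim that $A=\sup_k P(MA(\f_k))$ is finite. Otherwise choose $k_i$ with $P(MA(\f_{k_i})) \geq i \, 2^{in\theta}$.
The negative psh function $\f=\sum_{i \geq 1} 2^{-i}\f_{k_i}$ lies above $\gamma_1$, so $\f \in \TT$. Since $MA(\f) \geq 2^{-in} MA(\f_{k_i})$,
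we get $P(MA(\f)) \geq i$ for all $i$, contrary to the assumption. Thus
$P(\mu_0) \leq A \sum_k k^{-n\theta}<+\infty$.
\end{proof}

\begin{proposition} \label{pro:sharp2}
Assume that $n \geq 2$ and that $\chi \in \WW$ is not doubling. There is a finite non-pluripolar measure $\mu_{\chi} \notin MA(\EC)$ such that
$\EC \subset L_{\chi}(\mu_{\chi})$, and $P(\mu_{\chi})<+\infty$ for every functional $P$ of degree $\theta>1/n$ which is finite on $MA(\EC)$.
\end{proposition}

\begin{proof}
Choose integers $0=q_0<q_1<\cdots$ such that each block $J_j=\{k \, ; \; q_{j-1}<k \leq q_j\}$ satisfies $\sum_{k \in J_j} 1/k \geq 4j$.
By \eqref{eq:nondoubling} there are numbers $x_j \geq 1$, $j \geq 1$, with
$$
h(2x_j) \geq j \, (2^{q_j} q_j)^n \, h(x_j).
$$
For $k \in J_j$ we set $t_k=2^k x_j h(x_j)^{1/n}$ and $\f_k=(x_j/t_k)\gamma_{t_k}$.
The measure $MA(\f_k)$ has mass $2^{-kn}/h(x_j)$ and is carried by $\{\f_k=-x_j\}$, hence $e(\f_k) \leq 1$. We consider the finite non-pluripolar measure
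$$
\mu_{\chi}=\sum_{k \geq 1} k^{-n} MA(\f_k).
$$

Suppose that $\mu_{\chi}=MA(\p)$ with $\p \in \EC$. Let $w_j \in \TT$ solve $MA(w_j)=\sum_{k \in J_j} k^{-n} MA(\f_k)$, so that $\p \leq w_j$.
Lemma \ref{lem:stack}, applied to $w_j$ with $b_k=x_j/k$, shows that $\p \leq -2jx_j$ on $\{\gamma \leq -t_{q_j}\}$.
This set carries $MA(\f_{q_j})$, therefore
$$
\int_{\Omega} h(-\p/j) \, d\mu_{\chi} \geq \frac{h(2x_j)}{(2^{q_j}q_j)^n h(x_j)} \geq j.
$$
Given $\la>0$, we infer that $\int h(-\p/\la) d\mu_{\chi} \geq j$ for all $j \geq \la$. This contradicts Lemma \ref{lem:class}(1).

\smallskip

Every function in $\EC$ has a positive multiple $\f$ with $e(\f) \leq 1$, and \eqref{eq:mixed} gives
$\int h(-\f/2) d\mu_{\chi} \leq 2\sum_k k^{-n}<+\infty$. Thus $\EC \subset L_{\chi}(\mu_{\chi})$.

Finally $A=\sup_k P(MA(\f_k))$ is finite. Otherwise choose $k_i$ with $P(MA(\f_{k_i})) \geq i \, 2^{in\theta}$; then $P$ is infinite on
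$\sum_i 2^{-in} MA(\f_{k_i})$, which belongs to $MA(\EC)$ by Corollary \ref{cor:sums}.
Hence $P(\mu_{\chi}) \leq A\sum_k k^{-n\theta}<+\infty$.
\end{proof}

\subsection{The conjecture of Guedj and Zeriahi} \label{sec:conj}

\subsubsection{An obstruction}

Given $\chi \in \WW$ and numbers $x_k \geq 1$, $k \geq 1$, we now set
\begin{equation} \label{eq:tests}
\f_k=\max \big( h(x_k)^{-1/n}\gamma, \, -kx_k \big)
\quad \text{ and } \quad
K_k=\{\gamma \leq -kx_k h(x_k)^{1/n}\}.
\end{equation}
The measure $MA(\f_k)$ has mass $1/h(x_k)$ and is carried by $K_k$, where $\f_k=-kx_k$.
Thus $\int h(-\f_k/\la) MA(\f_k)=h(kx_k/\la)/h(x_k)$, which shows that $E_{\chi}(\f_k)=k$ and $[\f_k]_{\chi} \leq k$.

\begin{lemma} \label{lem:obstruction}
If $\mu(K_k) \, h\big((1+1/k)x_k\big) \geq 1$ for all $k$, then $\mu$ does not satisfy $I(a,\chi)$ for any $a<1$.
\end{lemma}

\begin{proof}
For $\la<k^2/(k+1)$ we have $\int h(-\f_k/\la) d\mu \geq \mu(K_k) h(kx_k/\la)>1$.
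Hence $\|\f_k\|_{L_{\chi}(\mu)} \geq k-1$, whereas $E_{\chi}(\f_k)=k$.
\end{proof}

\begin{proposition} \label{pro:zero}
For every measure $\mu \neq 0$ there is $\chi \in \WW$ such that $I(a,\chi)$ fails for all $a<1$.
\end{proposition}

\begin{proof}
Choose the pole of $\gamma$ in the support of $\mu$, and set $x_k=2^k$. We construct a piecewise affine function $h$, starting with $h(t)=t$ on $[0,2]$.
Once $h$ is defined on $[0,x_k]$, the set $K_k$ is determined. It is a neighborhood of the pole, so $\mu(K_k)>0$.
We extend $h$ to $[x_k,x_{k+1}]$ with a slope that exceeds the previous one by at least $1$, and is so large that
$h((1+1/k)x_k) \geq 1/\mu(K_k)$. The resulting weight belongs to $\WW$ and Lemma \ref{lem:obstruction} applies.
\end{proof}

\subsubsection{The doubling condition}

\begin{proof}[Proof of Theorem E]
$(1) \Rightarrow (2)$. Set $D=\sup_{t>0} h(2t)/h(t)$ and $b=1+1/D$. By convexity,
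$$
h(bt) \leq (1-1/D)h(t)+h(2t)/D \leq 2h(t).
$$
Hence $b\|f\|_{L_{\chi}(\mu/2)} \leq \|f\|_{L_{\chi}(\mu)}$ for every $f$, and $\kappa(\mu,\chi) \leq 1/b$.

\smallskip

$(2) \Rightarrow (3)$. This is the argument of \cite[Theorem 4.9]{GZ25}. If $\mu \neq 0$ belongs to $MA(\EC)$, so does $2\mu$.
By Lemma \ref{lem:mixed}, $2\mu$ satisfies $I(a,\chi)$ for all $a>1$. Thus $\mu$ satisfies $I(a\kappa(2\mu,\chi),\chi)$, and we take $a$ close to $1$.

\smallskip

$(3) \Rightarrow (1)$. If $\chi$ is not doubling, \eqref{eq:nondoubling} provides $x_k \geq 1$ such that
$$
\delta_k:=\left( \frac{h(x_k)}{h((1+1/k)x_k)} \right)^{1/n} \leq 2^{-k}.
$$
Let $\f_k$ be given by \eqref{eq:tests} and set $\mu=\sum_k \delta_k^n MA(\f_k)$. Since $[\f_k]_{\chi} \leq k$,
Corollary \ref{cor:sums} shows that $\mu \in MA(\EC)$. On the other hand
$\mu(K_k) \geq \delta_k^n/h(x_k)=1/h((1+1/k)x_k)$, so (3) fails by Lemma \ref{lem:obstruction}.

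\smallskip

$(4) \Rightarrow (1)$ follows from Proposition \ref{pro:sharp2} when $n \geq 2$.

\smallskip

$(1) \Rightarrow (4)$. We follow the usual scheme \cite{Ceg98,Ben15,GZ25}. Assume that $\EC \subset L_{\chi}(\mu)$ and set
$\mathcal B=\{\f \in \TT \, ; \; e(\f) \leq 1\}$. If there were $w_k \in \mathcal B$ with $\|w_k\|_{L_{\chi}(\mu)} \geq 4^k$,
Corollary \ref{cor:sums} would give $\p \in \EC$ with $\p \leq 2^{-k}w_k$ for all $k$, and $\p$ would not belong to $L_{\chi}(\mu)$.
Thus $\mathcal B$ is bounded in $L_{\chi}(\mu)$. Since $h$ is doubling,
$$
C:=\sup_{\f \in \mathcal B} \int_{\Omega} h(-\f) \, d\mu<+\infty.
$$

Let $K$ be a compact pluripolar set and let $s>0$. By \cite{BT82}, $K$ has an open neighborhood $U \Subset \Omega$ whose relative
extremal function $u_U \in \TT$ has Monge-Amp\`ere mass at most $1/(s^n h(s))$. As $u_U \geq -1$, with equality on $U$, we get
$su_U \in \mathcal B$ and $h(s)\mu(K) \leq C$. Letting $s \to +\infty$ shows that $\mu$ is non-pluripolar.

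We may assume $\mu \neq 0$. If $\p_j$ are its approximants and $\la_j=[\p_j]_{\chi}$, then
$$
1=e(\p_j/\la_j) \leq \la_j^{-n} \int_{\Omega} h(-\p_j/\la_j) \, d\mu \leq C\la_j^{-n}.
$$
Hence $\mu \in MA(\EC)$ by Lemma \ref{lem:class}(2).
\end{proof}

\begin{example}
Let $h(t)=e^t-1$. In the proof of $(3) \Rightarrow (1)$ we then have $\delta_k \leq e^{-x_k/(kn)}$, so we can arrange that
$\delta_k k x_k \leq 2^{-k}$. Since $N$ has degree $1/n$, Theorem \ref{thm:bedford} gives $N(\mu) \leq \sum_k \delta_k \|\f_k\|_{\infty} \leq 1$.
Thus $\mu$ has a bounded potential, and yet it satisfies no inequality $I(a,\chi)$ with $a<1$ for the exponential weight.
\end{example}

\noindent {\it Note on the compact case.} On compact K\"ahler manifolds, a necessary and sufficient condition for the existence of a
bounded solution is announced in the preprint {\it Monge-Amp\`ere measures of bounded potentials}, arXiv:2304.07876.
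We do not use that work, and we have not compared its condition with ours.

\end{document}
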